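# Distance-regular graphs of order (s,2), and the geometric distance-regular graphs with smallest eigenvalue −3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distance-regular graphs with $c_2=1$ that are locally a disjoint union of three cliques. Apart from cubic graphs, they are the halved Foster graph and the point graphs of the generalized hexagons of order $(2,2)$ and $(8,2)$ and of the generalized octagons of order $(4,2)$. This eliminates the three parameter families of unbounded diameter in Bang's theorem on distance-regular graphs without 4-claws. With earlier work, it completes the classification of geometric distance-regular graphs with smallest eigenvalue $-3$.

## 1. Introduction

We use the notation of [7]. A distance-regular graph has *order* $(s,t)$ if it is locally a disjoint union of $t+1$ cliques of size $s$. A non-complete distance-regular graph is *geometric* if its edges can be partitioned into cliques of size $1-k/\theta_{\min}$.

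### Previous results

Bang [1] proved that a non-complete distance-regular graph with
$$\max\{3,\tfrac83(a_1+1)\}<k<4a_1+10-6c_2 \tag{1}$$
is geometric with $\theta_{\min}=-3$. Using work of Yamazaki [19], she listed the possibilities. Her list [1, Theorem 1.1, arXiv numbering] leaves four infinite parameter families undecided: family (vii) with $c_2=2$, and families (ix), (x), (xi) with $c_2=1$ and unbounded diameter.

Bang and Koolen [5], together with Gavrilyuk and Makhnev [11], finished the geometric case $\theta_{\min}=-3$, $c_2\ge2$. For $D\ge3$ the graphs are $H(3,\ell)$, $J(\ell,3)$, and the point graphs of generalized quadrangles of order $(3,3)$ or $(5,3)$ with a spread removed. Bang, Gavrilyuk and Koolen [3] determined the distance-regular graphs without 4-claws having $D\ge3$ and $c_2\ge2$. Koolen, Yu, Liang, Choi and Markowsky [17] treated the non-geometric graphs with $D\ge3$ and $\theta_{\min}\ge-3$.

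The geometric case with $c_2=1$ remained. It is described in [17] as "still an open problem", and [2, Remark 10.3] notes that even finiteness is unknown. The graphs in question have order $(s,2)$. They had been classified for $s=1$ [6], for $s=2$ [13], and when they are regular near polygons [12].

### New results

**Theorem 1.** *Let $\Gamma$ be a distance-regular graph of order $(s,2)$ with $s\ge2$ and $c_2=1$. Then $\Gamma$ is one of the following:*

1. *the halved Foster graph, with array $\{6,4,2,1;1,1,4,6\}$;*
2. *the point graph of a generalized hexagon of order $(2,2)$ or $(8,2)$;*
3. *the point graph of a generalized octagon of order $(4,2)$.*

The following corollaries are immediate from Theorem 1 and the results above.

**Corollary 2.** *Families (ix), (x), (xi) of [1, Theorem 1.1] are empty. A non-complete distance-regular graph satisfying (1) is a Steiner graph $S_3(\ell)$, a Latin square graph $LS_3(\ell)$, a Johnson graph $J(\ell,3)$, a Hamming graph $H(3,\ell)$, or a graph in Theorem 1.*

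**Corollary 3.** *A geometric distance-regular graph with $\theta_{\min}=-3$ and $D\ge3$ is one of the following: a bipartite cubic graph (listed in [6]), $H(3,\ell)$, $J(\ell,3)$, a generalized quadrangle of order $(3,3)$ or $(5,3)$ with a spread removed, or a graph in Theorem 1. In particular $D\le8$, and $D\le4$ if $k>3$.*

Koolen and Bang [15] conjectured that the diameter of a geometric distance-regular graph with $k\ge3$ and smallest eigenvalue $-m$ is bounded in terms of $m$; see also [16, §5.3]. Corollary 3 proves this for $m=3$.

**Corollary 4.** *A distance-regular graph with $c_2=1$ and no induced $K_{1,4}$ is a line graph, a cubic graph, or a graph in Theorem 1.*

Indeed, such a graph is locally a disjoint union of at most three cliques. Distance-regular line graphs are known [7, §4.2], so this supplies the case missing from [3]. We do not address the uniqueness of the generalized octagon of order $(4,2)$.

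### Results used in the proof

Besides standard facts, Theorem 1 relies on three published results.

* **(K1)** [13] A distance-regular graph with $k=6$ and $a_1=c_2=1$ is the halved Foster graph or the point graph of a generalized hexagon of order $(2,2)$.
* **(K2)** [12] A regular near $2D$-gon of order $(s,2)$ with $s\ge3$ and $c_2=1$ is a generalized hexagon of order $(8,2)$ or a generalized octagon of order $(4,2)$.
* **(K3)** [8, 9, 10] There is no thick Moore geometry of diameter $n\ge3$. That is, no finite semiregular bipartite graph with both valencies at least $3$ has girth $4n+2$ and a colour class whose vertices are pairwise at distance at most $2n$.

Section 2 reduces the problem to three types. Section 3 excludes one of them by constructing eigenvectors from products of signs. Sections 4–6 exclude the other two, using $p$-adic valuations of multiplicities and the kernel of the incidence matrix.

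## 2. Reduction to three types

By (K1) we assume from now on that $s\ge3$. Put
$$q=2s,\qquad r=s+2.$$
Call the vertices of $\Gamma$ *points* and its maximal cliques *lines*. Let $N$ be the point–line incidence matrix, so $NN^{\mathsf T}=A+3I$. There are fewer lines than points, so $\theta_{\min}=-3$ and $\Gamma$ is geometric.

Let $\Delta$ be the incidence graph. **All distances $\partial$ below are taken in $\Delta$.** Let $C(u,z)$ be the set of neighbours of $u$ at distance $\partial(u,z)-1$ from $z$. Relative to a base vertex $u$, the *level* of $z$ is $\partial(u,z)$. The members of $C(z,u)$ are the *inner* neighbours of $z$, and its other neighbours are *outer*. If $z'$ is an outer neighbour of $z$, then $C(u,z)\subseteq C(u,z')$.

By [4, §4] (see also [1, §4]) there are constants $\tau_i,\psi_i$ such that

* $|C(p,p')|=\tau_i$ for points at distance $2i$ $(1\le i\le D)$;
* $|C(L,p)|=\psi_i$ for a line and a point at distance $2i+1$ $(0\le i\le D-1)$.

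They satisfy $c_i=\tau_i\psi_{i-1}$, $b_i=(3-\tau_i)(s+1-\psi_i)$ and $\tau_D=3$. Thus $\tau_i\le2$ and $\psi_i\le s$ for $i<D$. The inclusion above gives
$$\tau_i\le|C(p,L)|\le\tau_{i+1}\ \text{ if }\partial(p,L)=2i+1,\qquad |C(L,M)|\ge\psi_{i-1}\ \text{ if }\partial(L,M)=2i. \tag{2}$$

**Lemma 5.** *Let $2\le i\le D-1$, and suppose $|C(p,L)|=2$ for all point–line pairs at distance $2i-1$. Then:*

* *$\tau_i=2$, and $|C(L,M)|=\psi_{i-1}$ for lines at distance $2i$;*
* *$|C(p,L)|\,\psi_{i-1}=2\psi_i$ for point–line pairs at distance $2i+1$;*
* *if $i\le D-2$, these pairs have $|C(p,L)|=2$, and $\psi_i=\psi_{i-1}$.*

*Proof.* By (2), $\tau_i=2$. A geodesic of length $2i-1$ from $p$ to $L$ extends by two steps beyond $L$ in exactly $s+1-\psi_{i-1}$ ways. It extends by two steps beyond $p$ in $s+1-|C(M,L)|\le s+1-\psi_{i-1}$ ways, where $M$ is the line on $p$ outside $C(p,L)$. Either procedure counts all geodesics of length $2i+1$, so equality always holds. This proves the first assertion.

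For the second, count the pairs in $C(p,L)\times C(L,p)$ at distance $2i-1$. The third follows from (2). ∎

The next lemma is a circuit-chasing argument in the spirit of [6, 14].

**Lemma 6.** *Suppose $\Delta$ has girth $4n$, $\tau_n=2$ and $\psi_n\ge2$. Then $|C(p,L)|=3$ for some point–line pair at distance $2n+1$.*

*Proof.* Suppose not. For every such pair and every $z\in C(L,p)$ we then have $C(p,z)=C(p,L)$. So every member of $C(p,L)$ is at distance $2n-1$ from every member of $C(L,p)$.

Two geodesics from $p$ to $L$ with different first steps and different last steps form a closed non-backtracking walk $(u_i)$, $i\in\mathbb Z/(4n+2)$. Its subwalks of length $2n$ are geodesics. Call $i$ *short* or *long* according as $\partial(u_i,u_{i+2n+1})$ is $2n-1$ or $2n+1$. This depends only on $i$ modulo $2n+1$.

If $i$ is long, then $i+1$ is short by the first paragraph. Suppose $i$ and $i+1$ are both short. We may assume $u_i$ is a point. Then $C(u_i,u_{i+2n+2})$ contains $u_{i-1}$, $u_{i+1}$, and the neighbour of $u_i$ at distance $2n-2$ from $u_{i+2n+1}$. These are distinct, contradicting $\tau_n=2$.

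So short and long alternate modulo the odd number $2n+1$, which is impossible. ∎

The following reduction is essentially Yamazaki's [19]. We prove it in the form we need. "First" refers to the sequence $\tau_1,\psi_1,\tau_2,\psi_2,\dots$

**Proposition 7.** *Either $\Gamma$ is a regular near $2D$-gon, or it has one of the following types.*

* **Type I.** *$D=n+1$ with $n\ge2$, and the first term exceeding $1$ is $\psi_n\in\{2,3\}$. The girth of $\Delta$ is $4n+2$.*
* **Type II.** *$D=n+1$ with $n\ge3$, the first term exceeding $1$ is $\tau_n=2$, and $\beta:=\psi_n$ satisfies $2\le\beta\le s$. The girth of $\Delta$ is $4n$.*
* **Type III.** *There are $g=2n+1\ge5$ and $T\in\{2D-2,2D-1\}$, with $T>g$, such that for all vertices $u,z$ of $\Delta$*
$$|C(u,z)|=\begin{cases}1&\text{if }1\le\partial(u,z)<g,\\ 2&\text{if }g\le\partial(u,z)\le T,\\ 3&\text{if }\partial(u,z)=T+1\text{ and }u\text{ or }z\text{ is a point.}\end{cases}$$

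*Proof.* Since $c_2=1$, we have $\psi_1=\tau_2=1$.

Suppose the first term exceeding $1$ is $\psi_n$. The girth is $4n+2$. For $\partial(p,L)=2n+1$, both $|C(p,L)|$ and $\psi_n$ count the geodesics from $p$ to $L$, so $\psi_n\le3$. If $D=n+1$, we have Type I. Otherwise $\psi_n=2$ by (2), and Lemma 5 applies for $i=n+1,\dots,D-1$. At distance $2D-1$ it gives $|C(p,L)|=\psi_{D-1}\in\{2,3\}$. This is Type III, with $T=2D-1$ or $2D-2$ respectively.

Suppose the first term exceeding $1$ is $\tau_n$. If all $\psi_i$ equal $1$, then $\Gamma$ is a regular near $2D$-gon. For $D\le n+1$, the only alternative is Type II. For $D\ge n+2$, (2) gives $|C(p,L)|=2$ at distance $2n+1$, so $\psi_n=1$ by Lemma 6. Lemma 5 then gives $\psi_i=1$ for $i\le D-2$, and $2\psi_{D-1}\le3$. So all $\psi_i$ equal $1$. ∎

By (K2), it remains to exclude the three types.

**Notation.** Define polynomials in $x$ by $U_{-1}=0$, $U_0=1$ and $U_{i+1}=xU_i-qU_{i-1}$. Then
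$$U_i\equiv x^i\pmod q,\qquad U_i^2-xU_iU_{i-1}+qU_{i-1}^2=q^i. \tag{3}$$
For a prime $p$, we write $v$ for a fixed extension of the $p$-adic valuation to $\overline{\mathbb Q}$, with $v(p)=1$. A *unit* is an element of valuation $0$. Congruences between algebraic numbers refer to $v$.

## 3. Type III does not occur

Fix a base vertex $u$, and call $C(u,z)$ the *label* of $z$. Let $c$ be a neighbour of $u$, and let $z$ have level at least $2$. If $c\in C(u,z)$, then $c$ is in the labels of exactly $|C(z,c)|$ inner neighbours of $z$. Otherwise it is in the labels of exactly $|C(z,c)|-|C(z,u)|$ outer neighbours. We obtain:

* **(L1)** Adjacent vertices with levels both in $[1,g-1]$, or both in $[g,T]$, have equal labels.
* **(L2)** If $z$ has level $g-1$ and label $\{a\}$, its outer neighbours have the labels $\{a,b\}$, $b\ne a$, each once.
* **(L3)** If $z$ has level $g$ and label $\{a,b\}$, its inner neighbours have labels $\{a\}$ and $\{b\}$.
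* **(L4)** If $u$ is a point and $z$ has level $T+1$, the labels of the inner neighbours of $z$ are the three pairs of lines on $u$.

Let $\mathcal A$ be the adjacency operator of $\Delta$. A *chain* is a sequence of nonzero functions $Z_1,\dots,Z_\ell$ with disjoint supports such that
$$\mathcal AZ_j=\alpha_jZ_{j-1}+\alpha'_jZ_{j+1},\qquad Z_0=Z_{\ell+1}=0,$$
with positive *weights* $w_j=\alpha'_j\alpha_{j+1}$ for $1\le j<\ell$. The characteristic polynomial of $\mathcal A$ on their span is $\phi_\ell$, where
$$\phi_0=1,\qquad \phi_1=\lambda,\qquad \phi_{j+1}=\lambda\phi_j-w_j\phi_{j-1}.$$
Its roots are real and simple. After removing a factor $\lambda$ when $\ell$ is odd, we get the *reduced polynomial* in $y=\lambda^2$, whose roots are distinct and positive.

Let $\Omega$ be the set of the $D-1$ numbers $\theta+3$, where $\theta\ne k,-3$ is an eigenvalue of $\Gamma$. If all functions of a chain vanish at a common vertex, the roots of its reduced polynomial lie in $\Omega$. This is because the eigenvectors of $\Delta$ for $\pm\sqrt{k+3}$ vanish nowhere.

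Put $h=T-g\ge1$. Let $\mathbf t$ be the alternating sequence $2,\,2(s-1),\,2,\dots$ with $h-1$ terms.

**Lemma 8.** *$\Omega$ is the set of roots of the reduced polynomial $R$ with weights*
$$(\underbrace{s,2,s,\dots,2,s}_{2n-1},\ 1,\ 2(s-1),\ \mathbf t).$$

*Proof.* Take a point $u$ as base, and a nonzero function $f$ with sum zero on its three lines. For $1\le j\le T$, let $Z_j(z)=\sum_{M\in C(u,z)}f(M)$ on level $j$, and $Z_j=0$ elsewhere.

By (L1)–(L4) this is a chain. We have $\alpha'_j=1$ for $j<g$ and $\alpha'_j=2$ for $g\le j<T$. The coefficient $\alpha_{j+1}$ is the number of outer neighbours of a vertex of level $j$, except that $\alpha_g=1$ by (L2). Nothing is contributed to level $0$, or, by (L4), to level $T+1$. This gives the stated weights. Finally, $\deg R=\lfloor T/2\rfloor=D-1$. ∎

**Lemma 9.** *The roots of the reduced polynomial $Q$ with weights $(1,\,s-2,\,\mathbf t)$ lie in $\Omega$. If $s$ is even and $h\ge2$, then also $s-1\in\Omega$.*

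*Proof.* Take a line $L$ as base. For each point $c\in L$, name the other two lines on $c$ as $c^+,c^-$, and put
$$\varepsilon_c(z)=\mathbf 1[c^+\in C(c,z)]-\mathbf 1[c^-\in C(c,z)].$$
The following sign rules hold, with levels and labels relative to $L$.

* **(S1)** Let $z\sim z'$ have levels $j,j+1$, with $g-1\le j\le T-2$. If $c\notin C(L,z')$, then $\varepsilon_c(z)=\varepsilon_c(z')=\pm1$.
* **(S2)** For $j=g-1$, the same conclusion holds for every $c\in L$.
* **(S3)** If $z$ has level $g-2$ and $c\notin C(L,z)$, the two outer neighbours of $z$ have opposite $\varepsilon_c$.
* **(S4)** If $z$ has level $g+1$ and $c\in C(L,z)$, the two inner neighbours of $z$ have opposite $\varepsilon_c$.
* **(S5)** If $z$ has level $T$ and $c\notin C(L,z)$, the two inner neighbours of $z$ have opposite $\varepsilon_c$.

In (S1), $C(c,z)=C(c,z')$ is a pair containing $L$, by (L1) with base $c$. For (S2) there are two further cases. If $c\in C(L,z)$, then $C(c,z)=C(c,z')$ is a singleton other than $\{L\}$. If $c\in C(L,z')\setminus C(L,z)$, then $C(c,z)=\{L\}\cup C(c,z')$.

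Rules (S3), (S4), (S5) are (L2), (L3), (L4) with base $c$. In (S5), the two neighbours concerned are those $z'\in C(z,c)$ with $L\in C(c,z')$.

Choose $S\subset L$ of odd size $\sigma\le s-1$, with $\sigma=1$ if $h=1$. Choose a nonzero function $f$ on $L$ that vanishes on $S$ and has sum zero. Put
$$\Phi(z)=\prod_{c\in S}\varepsilon_c(z)\cdot\sum_{a\in C(L,z)}f(a).$$
For $g-1\le j\le T-1$, let $X_j$ be the restriction of $\Phi$ to the vertices of level $j$ whose label misses $S$. Let $Y$ be its restriction to the vertices of level $g$ whose label meets $S$. Extend these functions by zero, and put $X_T=0$. Note that $X_{g-1}\neq0$. We claim that
$$\begin{aligned}
\mathcal AY&=\sigma X_{g-1},\\
\mathcal AX_{g-1}&=Y+X_g,\\
\mathcal AX_g&=(s-1-\sigma)X_{g-1}+2X_{g+1},\\
\mathcal AX_j&=\alpha_jX_{j-1}+2X_{j+1}\qquad(g<j<T),
\end{aligned} \tag{4}$$
where $\alpha_j=1$ for even $j$ and $\alpha_j=s-1$ for odd $j$. We check this level by level.

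*Level $g-2$.* Here $\mathcal AX_{g-1}$ vanishes by (S3), because $\sigma$ is odd.

*Level $g-1$.* Let $z$ have label $\{a\}$. By (S2), its outer neighbours have the same signs as $z$. We factor these out and apply (L2).

* If $a\in S$, then $X_g$ contributes nothing and $Y$ contributes $\sum_{b\ne a}f(b)=0$.
* If $a\notin S$, then $Y$ contributes $\sigma f(a)$, and $X_g$ contributes
$$\sum_{b\notin S\cup\{a\}}\big(f(a)+f(b)\big)=(s-1-\sigma)f(a).$$

*Level $g$.* Here $\mathcal AX_{g-1}=\Phi$, by (L3) and (S2).

*Level $g+1$.* Here $\mathcal AY$ vanishes. This is clear unless the label contains exactly one $c\in S$. In that case the two inner neighbours have opposite $\varepsilon_c$ by (S4), and equal signs at the other members of $S$ by (S1).

*Level $T$.* Here $\mathcal AX_{T-1}$ vanishes by (S5), because $\sigma$ is odd.

All remaining terms follow from (L1) and (S1). This proves (4).

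For $\sigma=1$, (4) shows that $Y,X_{g-1},\dots,X_{T-1}$ are all nonzero and form a chain with weights $(1,s-2,\mathbf t)$. If $s$ is even and $h\ge2$, take $\sigma=s-1$. Then $L\setminus S$ has two points, so $X_g=0$, and $Y,X_{g-1}$ is a chain with weight $s-1$. ∎

**Proposition 10.** *Type III does not occur.*

*Proof.* Put $x=y-r$. For the weights in Lemma 8, induction gives
$$\phi_{2n-1}=\lambda U_{n-1},\qquad \phi_{2n}=U_n+2U_{n-1},\qquad \phi_{2n+1}=\lambda(U_n+U_{n-1}).$$
The chains defining $R$ and $Q$ have the same tail. Let $H_1,H_2$ be the characteristic polynomials of its last $h$ and last $h-1$ positions. They have no common root. The two full characteristic polynomials are
$$\phi_{2n+1}H_1-2(s-1)\phi_{2n}H_2\qquad\text{and}\qquad (y-1)H_1-(s-2)\lambda H_2.$$
Every root $y$ of $Q$ is a root of $R$, and therefore satisfies
$$(s-2)\,y\,(U_n+U_{n-1})=2(s-1)(y-1)(U_n+2U_{n-1}). \tag{5}$$
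Let $v$ be $2$-adic.

*Case $h=1$.* Here $Q=y-(s-1)$, so $x=-3$, and (5) becomes $0=U_n+3U_{n-1}=-qU_{n-2}$. But $U_{n-2}(-3)$ is odd, since $n\ge2$.

*Case $h\ge2$, $s$ odd.* The weights $2(s-1)$ vanish modulo $4$. So for some $j\ge0$,
$$Q\equiv\big(y^2-(s+1)y+2\big)(y-2)^j\pmod 4.$$
Thus all roots of $Q$ have positive valuation, and their second elementary symmetric function is $2$ modulo $4$. Some root therefore has $0<v(y)<1$. For this root, $x$ is a unit and
$$U_n+U_{n-1}\equiv x^{n-1}(x+1)\equiv x^{n-1}y\pmod 2.$$
The left side of (5) has valuation $2v(y)<2$, while the right side has valuation at least $2$.

*Case $h\ge2$, $s$ even.* In each of the two weight sequences, one weight equals $1$ and the rest are even. So $R$ and $Q$ both have the form $y^j(y-1)$ modulo $2$, and each has exactly one unit root. By Lemma 9, the unit root of $R$ is $s-1$. Hence $Q(s-1)=0$.

Now evaluate the recurrence for the weights $(1,s-2,\mathbf t)$ at the unit $\lambda=\sqrt{s-1}$. We get $\phi_2=s-2$, $\phi_3=0$ and $\phi_4=-2(s-2)\ne0$. All later weights are even, so $v(\phi_j)=v(\phi_4)$ for all $j\ge4$. Thus $Q(s-1)\ne0$, a contradiction. ∎

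## 4. Spectral tools for Types I and II

First suppose $\Gamma$ has Type I with $\psi_n=3$. A point at distance $2n+1$ from a line $L$ has all three of its lines at distance $2n$ from $L$. So any two lines are at distance at most $2n$. For $n\ge3$ this contradicts (K3). For $n=2$, the intersection graph of the lines is regular of valency $2(s+1)$, and any two of its vertices have exactly one common neighbour. This contradicts the friendship theorem.

**From now on, Type I means $\psi_n=2$.** Put
$$(a,e)=\begin{cases}(1,\ q)&\text{in Type I},\\ (2\beta-s-1,\ s)&\text{in Type II},\end{cases}$$
$$P=(x+a)U_{n-1}-eU_{n-2}=U_n+aU_{n-1}+(q-e)U_{n-2}.$$

Let $G=NN^{\mathsf T}-rI=A-(s-1)I$. Let $N_i$ count the non-backtracking walks of length $2i+1$ from points to lines. Then $N_0=N$, $N_1=(G-I)N$ and $N_{i+1}=GN_i-qN_{i-1}$. Hence
$$U_i(G)N=N_0+\dots+N_i .$$
For $i<n$ this is the $0/1$ matrix of the pairs at distance at most $2i+1$.

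In Type I, $N_n$ is $2$ at distance $2n+1$ and $0$ elsewhere. In Type II, it is $2\beta$ at distance $2n+1$, $s$ at distance $2n-1$, and $0$ elsewhere. The value $s$ arises because each of the $s$ points of $L$ at distance $2n$ from $p$ is joined to $p$ by exactly one geodesic avoiding $L$. In both types we get
$$P(G)N=\gamma J,\qquad \gamma=1+a+q-e, \tag{6}$$
where $J$ denotes an all-ones matrix.

The graph $\Gamma$ has exactly $n$ eigenvalues $\theta\neq k,-3$. By (6), the corresponding numbers $x=\theta-s+1$ are precisely the roots of $P$. In particular all roots exceed $-r$. By (3), each root satisfies
$$U_{n-1}^2\,(x+q+1)=q^n\qquad\text{(Type I)}, \tag{7}$$
$$U_{n-1}^2\,\big((x+a)(x+2a)+s\big)=sq^{n-1}\qquad\text{(Type II)}. \tag{8}$$

Also, $P$ is the characteristic polynomial of the symmetric tridiagonal $n\times n$ matrix $\mathcal J$ with diagonal $(0,\dots,0,-a)$ and off-diagonal $(\sqrt q,\dots,\sqrt q,\sqrt e)$. Define
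$$W(x)=\sum_{i=0}^{n-2}\frac{U_i^2}{q^i}+\frac{U_{n-1}^2}{eq^{n-2}},\qquad F(x)=(q+1-x)(x+r)W(x).$$
The next lemma is the classical rationality condition on multiplicities, used by Feit–Higman, Bannai–Ito and Damerell; see [7].

**Lemma 11.** *If $P(x)=0$, then $F(x)$ is a positive rational number. Hence $F$ takes equal values at algebraically conjugate roots.*

*Proof.* Let $V$ be the point set. Put $\omega(x)=\operatorname{mult}(\theta)(k-\theta)(\theta+3)$, and note that $(k-\theta)(\theta+3)=(q+1-x)(x+r)$.

The sum $\sum_x\omega(x)U_i(x)$ is the entrywise inner product of $(kI-A)N$ and $U_i(G)N$. It equals $2k|V|$ for $i=0$. It vanishes for $1\le i<n$, because $(kI-A)N$ has zero column sums and is supported on pairs at distance at most $3$.

The $x$-eigenvector of $\mathcal J$ with first entry $1$ has squared norm $W(x)$. Thus $\sum_xU_i(x)/W(x)=U_i(\mathcal J)_{11}$, which is $1$ for $i=0$ and $0$ for $1\le i<n$. Comparing the two sums gives $\omega=2k|V|/W$, that is, $F(x)=2k|V|/\operatorname{mult}(\theta)$. ∎

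**Lemma 12.** *Let $p$ be a prime dividing $s$, with $p=2$ in Type II. Exactly one root $x_*$ of $P$ is a unit, and $v(W(x_*))=-v(e)-(n-2)v(q)$. Every other root satisfies $v(x)\ge v(q)/2$ and $v(W(x))\ge0$.*

*Proof.* We have $P\equiv x^{n-1}(x+1)\pmod p$, so exactly one root is a unit. All $U_i(x_*)$ are units, so the last term of $W(x_*)$ has strictly the smallest valuation.

If another root had $0<v(x)<v(q)/2$, then $v(U_i(x))=i\,v(x)$ for all $i$. The equation $P(x)=0$ would give $v(x)=v(e)\ge v(q)/2$, a contradiction. So $v(x)\ge v(q)/2$, whence $v(U_i(x))\ge i\,v(q)/2$ and $v(W(x))\geq 0$. ∎

**Lemma 13.** *Let $3\Lambda$ be the number of lines, $d=\dim\ker N$, and $B=4-2a+q-e$. Then*
$$d=\frac{2^{n-1}(s-2)B\Lambda}{s^{n-1}(s^2-as+q-e)-2^{n-1}B}, \tag{9}$$
*and the denominator is positive. In Type II, if $d>0$, then*
$$d\ge(s+1)q^{(n-3)/2}\quad(n\text{ odd}),\qquad d\ge3s\,q^{(n-4)/2}\quad(n\text{ even}). \tag{10}$$

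*Proof.* Let $G'=N^{\mathsf T}N-rI$, and let $E$ be the orthogonal projection onto $\ker N$. By (6), the columns of $P(G')-\frac\gamma3J$ lie in $\ker N$. Since $EJ=0$,
$$P(G')-\tfrac\gamma3J=P(-r)E. \tag{11}$$

Let $\delta_i$ be the diagonal entry of $U_i(G')$ at a given line. For $i<n$, the matrix $(G'+rI)U_i(G')=N^{\mathsf T}U_i(G)N$ has diagonal entries $s+1$. Thus $\delta_{i+1}+r\delta_i+q\delta_{i-1}=s+1$, which gives $\delta_i=(1-(-2)^{i+1})/3$ for $i\le n$. So every diagonal entry in (11) equals $(-1)^n2^{n-1}B/3$.

Next, $U_i(-r)=(-1)^i(s^{i+1}-2^{i+1})/(s-2)$. So the denominator in (9) equals $(-1)^n(s-2)P(-r)$, which is positive because all roots exceed $-r$. Taking traces in (11) gives (9).

The bound (10) is a tree bound of the kind used by Terwilliger [18]. The matrix $P(G')$ is a linear combination of the matrices counting non-backtracking walks of lengths $0,2,\dots,2n$ between lines. Since the girth is $4n$, the entry $E_{LM}$ for $\partial(L,M)=2j\le2n-2$ is a number $\eta_j$ depending only on $j$. We have $\eta_0>0$, and $NE=0$ gives $\eta_1=-\eta_0/2$.

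Take as base a line if $n$ is odd, and a point if $n$ is even. For each point of level $n-2$, form the difference of the columns of $E$ indexed by its two outer lines. Each such vector has squared norm $3\eta_0$. Any two are orthogonal, because the four relevant distances are equal and at most $2n-2$. Counting these vectors gives (10). ∎

## 5. Type I does not occur

If $n=2$, then $\Lambda=1+2s+2s^2$ and $B=2$. Formula (9) gives
$$d=8-\frac{12}{s^2+s+2},$$
which is not an integer for $s\ge3$.

Let $n\ge3$. The absolute row sums of $\mathcal J$ are at most $2\sqrt q$, so every root of $P$ satisfies
$$\sqrt q-1\le\sqrt{x+q+1}\le\sqrt q+1. \tag{12}$$

*The polynomial $P$ has at most one integer root.* Let $x$ be one. By (7), $x+q+1$ divides $q^n$. If a prime $p\mid q$ divides $x+q+1$, then it divides neither $x$ nor $U_{n-1}(x)$, so $v(x+q+1)=n\,v(q)$. Hence $x+q+1=j^n$ for a positive integer $j$, and $j\ge2$ by (12). Since
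$$(j+1)^{n/2}-j^{n/2}\ge3^{3/2}-2^{3/2}>2,$$
(12) allows at most one value of $j$.

*For each prime $p\mid s$, the unit root $x_*$ is an integer.* By (7), $v(x_*+q+1)=n\,v(q)$. It follows that $x_*+r$ is a unit and $v(q+1-x_*)=v(2)$. By Lemma 12,
$$v(F(x_*))=v(2)-(n-1)v(q)<0,$$
whereas $v(F(x))\ge0$ at every other root. By Lemma 11, $x_*$ has no other conjugate, so it is an integer.

Thus the same integer $x_*$ serves for all $p\mid s$, and $s^n$ divides $x_*+q+1$. But (12) gives $0<x_*+q+1\le4s+2<s^3$. This contradiction excludes Type I.

## 6. Type II does not occur

Put $b=s+1-\beta$, $m=n-2\ge1$ and $K=4\beta+2s-1$. Now $B=3r-4\beta$, and $B\ge0$ by Lemma 13.

From a fixed point there are $3q^i$ lines at distance $2i+1$ for $i<n$, and $3\cdot2^ms^n/\beta$ lines at distance $2n+1$. There are $2^ms^nb/\beta$ points at distance $2n+2$. Consequently
$$\text{the largest divisor of }\beta\text{ coprime to }2s\text{ divides }\gcd(3,s+1). \tag{13}$$
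Summing the numbers of lines, we can rewrite (9) as
$$d=\frac{2^m(s-2)B\,(2^ms^nK-\beta)}{\beta(2s-1)\,\Theta},\qquad \Theta=bs^n-2^mB>0. \tag{14}$$

### 6.1. A lower bound for β

**Lemma 14.** $\beta\ge3r/5$.

*Proof.* Fix a base line $L$. For a line $M$ of level at least $2n$, let its *value* $\mu(M)$ be the number of paths of length $2n$ from $L$ to $M$. If $M$ has level $2n$, then $\mu(M)=|C(L,M)|=|C(M,L)|$. Call the points of level $2n-1$ *near* and those of level $2n+1$ *far*. So $M$ has $\mu(M)$ near points and $s+1-\mu(M)$ far points.

Let $p$ be near, with outer lines $M',M''$. Since $\tau_n=2$, the sets $C(L,M')$ and $C(L,M'')$ cover $L$ and meet only in the point closest to $p$. Hence
$$\mu(M')+\mu(M'')=r.$$

Let $p$ be far. Each of the $\beta$ points of $C(L,p)$ is at distance $2n-1$ from exactly two lines on $p$. So the three lines on $p$ have values at most $\beta$, with sum $2\beta$.

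It follows that any value in $[2,s]$ which occurs lies in $[r-\beta,\beta]$.

Suppose $\beta<3r/5$. Then $3(r-\beta)>2\beta$, so the triple of values at each far point is $(0,\beta,\beta)$ or $(1,\beta-1,\beta)$. The value $\beta$ occurs. Hence so does $r-\beta\in[2,s]$, and it occurs in a triple. Therefore $r=2\beta$ or $r=2\beta-1$.

If $r=2\beta$, then $\beta\ge3$, and the value $\beta-1$ cannot occur. So all triples are $(0,\beta,\beta)$, for every $L$. This contradicts Lemma 6.

If $r=2\beta-1$, then $\beta<3r/5$ gives $\beta>3$. Let $\nu_j$ be the number of lines of value $j$. Counting near points gives $\beta\nu_\beta=(\beta-1)\nu_{\beta-1}$. Counting far points on lines of value $\beta-1$ gives $(\beta-1)\nu_{\beta-1}\le(\beta-2)\nu_\beta$. This contradicts $\nu_\beta>0$. ∎

In particular $a>0$. Comparing $\mathcal J$ with $\sqrt q$ times the adjacency matrix of a path shows that all roots of $P$ are at most $2\sqrt q\cos\frac{\pi}{n+1}$.

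### 6.2. The case B = 0

Here $\beta=3r/4$, so (13) forces $r$ to be a power of $2$. Thus $s\in\{6,14\}$ or $s\ge30$. Also $a=s/2+2$, and (8) becomes
$$U_{n-1}^2\,(x+r)(x+a+2)=sq^{n-1}. \tag{15}$$
So every root exceeds $-a-2$.

*Suppose $s\in\{6,14\}$.* Apply Lemma 12 with $p=2$. By (15), $v(x_*+a+2)=2n-1\ge5$. Since $0<x_*+a+2<32$, the root $x_*$ is not an integer, so it has another conjugate.

The number $q+1-x_*=\frac52r-(x_*+a+2)$ has valuation at most $3$. Hence $v(F(x_*))\le3-(2n-3)\le0$. Every other root has $v(F(x))\ge v(x+r)\ge1$. This contradicts Lemma 11.

*Suppose $s\ge30$.* At $x=-a-1<-2\sqrt q$ we have $(-1)^iU_i>0$ and $|U_{n-1}|\le(a+1)|U_{n-2}|$. Therefore
$$(-1)^nP(-a-1)=|U_{n-1}|-s|U_{n-2}|<0.$$
So $P$ has a root $x_0\in(-a-2,-a-1)$. It is not an integer, so it has a conjugate $x_1\ne x_0$. By interlacing, every root except the smallest is at least $-2\sqrt q\cos\frac\pi n$. Thus $x_1=2\sqrt q\cos\varphi$ with $\sin\varphi\ge\sin\frac\pi{n+1}\ge\frac{\sqrt8}{n+1}$.

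We have $U_i(x_1)^2/q^i=\sin^2((i+1)\varphi)/\sin^2\varphi$ and $U_i(x_0)^2/q^i\ge(i+1)^2$. Hence
$$W(x_1)\le\frac{(n+1)^3}8,\qquad W(x_0)\ge n^2+\sum_{i=1}^ni^2\ge\frac{(n+1)^3}3.$$
The product $(q+1-x)(x+r)$ is always at most $9(s+1)^2/4$, and at $x_0$ it exceeds $5s(s-4)/4$. Since $40s(s-4)>27(s+1)^2$, we get $F(x_0)>F(x_1)$. This contradicts Lemma 11.

### 6.3. The case B > 0, s ≥ 17

Now $d>0$ and
$$3r/5\le\beta<3r/4. \tag{16}$$
Both $B/b$ and $K/\beta$ decrease as $\beta$ increases. So
$$\frac Bb\le\frac{3r}{2s-1}<2,\qquad \frac K\beta\le\frac{22s+19}{3r}.$$
Substituting in (14),
$$d<4^m\,\frac{(s-2)(22s+19)}{(2s-1)^2}\Big(1-\frac4{17^3}\Big)^{-1}<5.51\cdot4^m .$$

For $n=5$ and $n=6$, (10) gives $d\ge612$ and $d\ge1734$, which violate this bound. Increasing $n$ by $2$ multiplies the lower bound by at least $34$ and the upper bound by $16$. So $n\le4$. The same two bounds give $s\le21$ if $n=3$, and $s\le29$ if $n=4$.

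The table lists all pairs with $17\le s\le29$ that satisfy (13) and (16), with the value of (14) rounded to two decimals.

| $(s,\beta)$ | $n=3$ | $n=4$ | $(s,\beta)$ | $n=4$ |
|---|---|---|---|---|
| (17,12) | 18.42 | 73.64 | (22,16) | 56.88 |
| (18,12) | 21.69 | 86.73 | (23,16) | 69.94 |
| (20,15) | 12.19 | 48.74 | (24,16) | 80.82 |
| (20,16) | 4.75 | 19.02 | (24,18) | 42.44 |
| (21,14) | 20.88 | 83.48 | (25,20) | 8.07 |
| (21,16) | 10.14 | 40.55 | (27,18) | 78.62 |

In no case is $d$ an integer.

### 6.4. The case B > 0, s ≤ 16

Conditions (13) and (16) leave $(s,\beta)=(3,3)$ and the eight pairs in the next table. Rearranging (14) gives
$$\beta\,\Theta\,\big((2s-1)d-s+2\big)=(s-2)\,s^n\,(4^mBK-\beta b).$$
So every divisor of $\Theta$ coprime to $s$ divides $(s-2)(4^mBK-\beta b)$. After discarding factors $2$ and $3$ that are coprime to the chosen divisor, we obtain the following.

| $(s,\beta)$ | divisor of $\Theta$ | must divide |
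|---|---|---|
| (4,4) | $8\cdot2^m-1$ | $23\cdot4^m-2$ |
| (5,5) | $25\cdot5^m-2^m$ | $3(29\cdot4^m-5)$ |
| (8,6) | $32\cdot4^m-1$ | $13\cdot4^m-1$ |
| (9,8) | $162\cdot9^m-2^m$ | $7(49\cdot4^m-16)$ |
| (10,8) | $(75\cdot5^m-1)/2$ | $17\cdot4^m-2$ |
| (11,8) | $484\cdot11^m-7\cdot2^m$ | $9(371\cdot4^m-32)$ |
| (12,9) | $96\cdot6^m-1$ | $5(59\cdot4^m-6)/2$ |
| (15,12) | $300\cdot15^m-2^m$ | $13(77\cdot4^m-16)$ |

**The pairs (8,6), (9,8), (10,8), (15,12).** The divisor exceeds the positive number it must divide, for every $m\ge1$.

**The pairs (11,8), (12,9).** The divisor is too large for $m\ge2$. For $m=1$, the first pair requires $5310\mid13068$, which is false. For the second pair, (14) gives $d=394/23$.

**The pair (5,5).** The divisor is too large for $m\ge6$. For $m=1,\dots,5$ the quotients are
$$\frac{333}{123},\quad\frac{1377}{621},\quad\frac{5553}{3117},\quad\frac{22257}{15609},\quad\frac{89073}{78093},$$
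and none is an integer.

**The pair (4,4).** Since $64(23\cdot4^m-2)\equiv-105$ modulo $8\cdot2^m-1$, we must have $m=1$. Then there are $315$ lines and $d=14$, so $N$ has rank $301$. The polynomial $P=x^3+3x^2-12x-24$ is Eisenstein at $3$. Its three roots therefore correspond to eigenvalues of equal multiplicity, namely $100$. This gives
$$\operatorname{tr}N^{\mathsf T}N=15+100(-3+3\cdot6)=1515,$$
whereas the trace is $315\cdot5=1575$.

**The pair (3,3).** Here $a=2$, $q=6$ and $r=5$. Let $v$ be $2$-adic. Since $P\equiv x^{n-2}(x+1)^2\pmod2$, some root $x$ is a unit. Put $w=x+3$. By (8), $v(w^2+2)=n-1\ge2$. So $v(w)=\frac12$, and $U_i(x)^2\equiv x^{2i}\equiv1\pmod2$ for all $i\ge0$. Using $3U_{n-2}=(w-1)U_{n-1}$, we obtain modulo $4$
$$9\cdot6^{n-2}W(x)\equiv3U_{n-1}^2+9U_{n-2}^2+54U_{n-3}^2\equiv U_{n-1}^2\big(5+(w-1)^2\big)\equiv-2wU_{n-1}^2.$$
Hence $F(x)=(10-w)(2+w)W(x)$ has valuation
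$$\tfrac12+\tfrac12+\tfrac32-(n-2)\notin\mathbb Z.$$
But $F(x)$ is a nonzero rational number by Lemma 11, a contradiction.

This excludes Type II. By Proposition 7, $\Gamma$ is a regular near $2D$-gon, and (K2) completes the proof of Theorem 1. ∎

## References

1. S. Bang, Geometric distance-regular graphs without 4-claws, *Linear Algebra Appl.* 438 (2013); arXiv:1101.0440.
2. S. Bang, A. Dubickas, J. H. Koolen, V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, *Adv. Math.* 269 (2015); arXiv:0909.5253.
3. S. Bang, A. L. Gavrilyuk, J. H. Koolen, Distance-regular graphs without 4-claws, *European J. Combin.* 80 (2019); arXiv:1706.06036.
4. S. Bang, A. Hiraki, J. H. Koolen, Delsarte clique graphs, *European J. Combin.* 28 (2007).
5. S. Bang, J. H. Koolen, On geometric distance-regular graphs with diameter three, *European J. Combin.* 36 (2014).
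6. N. L. Biggs, A. G. Boshier, J. Shawe-Taylor, Cubic distance-regular graphs, *J. London Math. Soc.* (2) 33 (1986).
7. A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
8. R. M. Damerell, M. A. Georgiacodis, On Moore geometries I, *J. London Math. Soc.* (2) 23 (1981).
9. R. M. Damerell, On Moore geometries II, *Math. Proc. Cambridge Philos. Soc.* 90 (1981).
10. F. J. Fuglister, On finite Moore geometries, *J. Combin. Theory Ser. A* 23 (1977); and The nonexistence of Moore geometries of diameter 4, *Discrete Math.* 45 (1983).
11. A. L. Gavrilyuk, A. A. Makhnev, A distance-regular graph with intersection array {45,30,7;1,2,27} does not exist, *Discrete Math. Appl.* 23 (2013).
12. A. Hiraki, J. H. Koolen, The regular near polygons of order (s,2), *J. Algebraic Combin.* 20 (2004), 219–235.
13. A. Hiraki, K. Nomura, H. Suzuki, Distance-regular graphs of valency 6 and $a_1=1$, *J. Algebraic Combin.* 11 (2000).
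14. J. H. Koolen, On subgraphs in distance-regular graphs, *J. Algebraic Combin.* 1 (1992).
15. J. H. Koolen, S. Bang, On distance-regular graphs with smallest eigenvalue at least $-m$, *J. Combin. Theory Ser. B* 100 (2010); arXiv:0908.2017.
16. J. H. Koolen, M.-Y. Cao, Q. Yang, Recent progress on graphs with fixed smallest eigenvalue, arXiv:2011.11935.
17. J. H. Koolen, K. Yu, X. Liang, H. Choi, G. Markowsky, Non-geometric distance-regular graphs of diameter at least 3 with smallest eigenvalue at least −3, arXiv:2311.09001.
18. P. Terwilliger, Eigenvalue multiplicities of highly symmetric graphs, *Discrete Math.* 41 (1982).
19. N. Yamazaki, Distance-regular graphs with $\Gamma(x)\simeq3*K_{a+1}$, *European J. Combin.* 16 (1995).
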